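\documentclass[reqno,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dS}{\,\mathrm dS}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\bE}{{\partial^*E}}
\newcommand{\cI}{\mathcal I}
\newcommand{\oI}{\overline{\mathcal I}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bB}{\mathbf B}
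\allowdisplaybreaks

\begin{document}

\title{\sc Global weak solutions and weak--strong uniqueness for the
Byrne--Chaplain free boundary model of tumor growth with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the free boundary model of Greenspan, Byrne and Chaplain, a tumor moves by
Darcy's law, is held together by surface tension, and gains or loses volume
according to a nutrient that diffuses inwards from its boundary. Global solutions
have been known for spherical and nearly spherical tumors. We first construct
global weak solutions, in every dimension, for every initial set of finite
perimeter and finite second moment. The weak formulation contains a defect which
accounts for hidden surface area, and this defect can be kept below any prescribed
bound for all times. We then prove that every weak solution coincides with the
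classical solution as long as the latter exists and encloses no cavity. Both results
rest on subtracting from the velocity a lifting of the volume source. For a suitable
lifting, the pressure disappears from the energy balance and the nutrient produces
a second dissipation term.
\end{abstract}

\section{Introduction}

An avascular tumor grows where nutrient is abundant and shrinks where it is scarce,
while adhesion between the cells keeps it together. Greenspan \cite{Greenspan} and
Byrne and Chaplain \cite{BC95,BC97} turned this picture into a free boundary
problem of Hele-Shaw type, which has become a basic model in the field.

Its analysis has concentrated on classical solutions. Radial solutions were studied
in \cite{FR}, existence for short times was proved in \cite{BF,Escher}, and the
stability of the stationary ball was investigated, for instance, in \cite{FH,CE}.
Far from a ball, the simulations in \cite{CLN} show growing fingers and indicate
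changes of topology, which classical solutions cannot follow. We are not aware of
any global existence result for general initial shapes.

Global weak solutions are available once one of the mechanisms is removed or
smoothed. For models \emph{without surface tension} we refer to \cite{PQV,JKT}.
\emph{Without growth}, the problem is the Wasserstein gradient flow of the perimeter
\cite{Otto}. Chambolle and Laux \cite{CL} constructed varifold solutions of this
flow, and their work is the closest to ours; see also \cite{JKM} for the Muskat
problem. For \emph{diffuse interfaces}, volume sources are treated in
\cite{EG,KS}, and one-phase models with reactions in \cite{GLNS}.

\paragraph{The Byrne--Chaplain model.}
We look for sets $\Omega(t)\subset\R^d$, $d\ge2$, with boundary $\Gamma(t)$, and for
functions $\sigma$, $v$, $p$ such that
\begin{subequations}\label{BC}
\begin{alignat}{2}
\Delta\sigma&=\sigma &&\quad\text{in }\Omega(t),\label{BC:1}\\
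v=-\nabla p,\qquad \Div v&=\mu(\sigma-\tilde\sigma)&&\quad\text{in }\Omega(t),\label{BC:2}\\
\sigma=1,\qquad p&=\gamma H&&\quad\text{on }\Gamma(t),\label{BC:3}\\
V&=v\cdot n&&\quad\text{on }\Gamma(t).\label{BC:4}
\end{alignat}
\end{subequations}
The symbols have the following meaning:
\begin{itemize}[leftmargin=*]
\item The \emph{tumor} occupies $\Omega(t)$. Its boundary has outer normal $n$,
normal velocity $V$ and mean curvature $H$ (the sum of the principal curvatures,
positive for balls). The constant $\gamma>0$ is the \emph{surface tension}.
\item The \emph{nutrient} $\sigma$ is quasi-stationary. It is supplied at the
boundary and consumed in the interior.
\item The \emph{velocity} $v$ and the \emph{pressure} $p$ are related by Darcy's
law. Cells proliferate if $\sigma$ exceeds the threshold $\tilde\sigma\ge0$ and die
otherwise, with rate constant $\mu>0$.
\end{itemize}

There are two obstacles to a global theory. First, the balance of the surface energy
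contains the work $\mu\int p(\sigma-\tilde\sigma)\dx$, and no Poincar\'e inequality
is available on the unknown domain to bound the pressure. Second, the Dirichlet
problem for $\sigma$ is not stable under $L^1$ convergence of the domain. Holes of
negligible volume and negligible area can change its solution completely \cite{CM}.

We start from the method by which Knopf and Signori \cite{KS}, following
\cite{EG}, handle solution-dependent volume sources. They test the velocity equation
with $v-u$, where the \emph{lifting} $u$ has the same divergence as $v$. The
pressure drops out, and the resulting estimate does not need viscosity, so that it
survives in the Darcy regime. Their lifting comes from the divergence equation on a
fixed domain. Here such a lifting would have uncontrolled norm, and it would have to
be paired with the curvature. We use the nutrient gradient instead. Although this
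field is far from Lipschitz on rough sets, its pairing with the curvature has a sign
up to terms of lower order. The corresponding dissipation also removes the second
obstacle, and it allows us to compare the nutrient in an arbitrary set with the
nutrient in a smooth one.

Several other ingredients are borrowed. Splitting off the nutrient from the pressure
is a standard change of variables for \eqref{BC}, see \cite{CLN}. The sign just
mentioned comes from a Kato type identity, of the kind that underlies the $BV$
estimates in \cite{PQV}; related monotonicity results are in \cite{DMSV,AB}. The
transport step of our scheme is that of \cite{Otto,CL}, with step sizes chosen in the
spirit of Struwe's monotonicity trick \cite{Struwe}. We relax the dissipation much as
subdifferentials are relaxed in \cite{RS}. Errors controlled by an energy defect, and
the restarting of solutions to reduce this defect, are familiar from dissipative and
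energy-variational solutions in fluid mechanics (cf.~\cite{EL}). The relative surface
energy is taken from \cite{FHLS,FHLS2}.

\paragraph{Structure of this paper.}
Section~\ref{SEC:EN} derives the energy law for classical solutions.
Section~\ref{SEC:MA} collects notation, auxiliary results and assumptions, and states
the main results: global existence in Theorem~\ref{THM:EX} and weak--strong
uniqueness in Theorem~\ref{THM:WS}. They are proved in Sections~\ref{SEC:EX}
and~\ref{SEC:WS}, respectively.

\section{An energy law without the pressure}\label{SEC:EN}

For a smooth solution of \eqref{BC}, let $w:=1-\sigma$, extended by zero, and set
\begin{equation}\label{DEF:U}
\alpha:=\frac{\mu\tilde\sigma}{d},\qquad \beta:=\mu-(d-1)\alpha,\qquad
u:=-\mu\nabla w-\alpha x,\qquad j:=v-u .
\end{equation}
As $\Delta w=w-1$ in $\Omega(t)$, we have $\Div u=\mu(\sigma-\tilde\sigma)$ and
$\Div j=0$ there. To a function $w\ge0$ we associate
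\begin{equation}\label{DEF:I}
U:=(\nabla w,w)\in\R^{d+1},\quad G:=|U|,\quad N:=\frac UG,\qquad
\cI(w):=\int_{\{w>0\}}\Big(G|\nabla N|^2+G-\frac wG\Big)\dx .
\end{equation}
We denote the perimeter by $P$ and the last unit vector of $\R^{d+1}$ by $\mathbf e$.

\begin{lemma}\label{LEM:EN}
Smooth solutions of \eqref{BC} with bounded $\Omega(t)$ satisfy
\begin{equation}\label{EN:LAW}
\gamma\ddt P(\Omega)+\int_\Omega|j|^2\dx+\gamma\mu\,\cI(w)
=\gamma\beta P(\Omega)+\alpha\int_\Omega x\cdot j\dx .
\end{equation}
\end{lemma}

\begin{proof}
We test Darcy's law with $j$. Since $\int_\Omega\nabla w\cdot j\dx=0$, this gives
\[
\gamma\int_\Gamma Hj\cdot n\dS=-\int_\Omega v\cdot j\dx
=-\int_\Omega|j|^2\dx+\alpha\int_\Omega x\cdot j\dx .
\]
Moreover, $\int_\Gamma Hu\cdot n\dS=\mu\int_\Gamma HG\dS-(d-1)\alpha P(\Omega)$.
By Hopf's lemma, $G>0$ on $\overline\Omega$. On $\Gamma$ we have
$\partial_nG=-\partial_n^2w=1-HG$. In $\Omega$, the equation $\Delta U=U-\mathbf e$
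yields $\Delta G=G|\nabla N|^2+G-w/G$. Hence $\int_\Gamma HG\dS=P(\Omega)-\cI(w)$.
\end{proof}

Since $\cI(w)\ge-|\Omega|$, the term $\gamma\mu\,\cI(w)$ acts as a dissipation.

\section{Mathematical analysis}\label{SEC:MA}

\subsection{Notation}

The ball of radius $R$ about the origin is $B_R$. For $R\ge0$ we put
\[
\psi_R(x):=(|x|-R)_+^2,\qquad M_R(E):=\int_E\psi_R\dx .
\]
The function $\psi_R$ is convex, $|\nabla\psi_R|^2=4\psi_R$, and
$\Delta\psi_R\le2d\,\chi_{\R^d\setminus B_R}$. Let $\cS$ be the class of sets with
$|E|+P(E)+M_0(E)<\infty$. For $E\in\cS$, $\bE$ is the reduced boundary, $n$ is its
outer normal, and
\[
P'(E;X):=\int_\bE\big(\Div X-n\cdot(n\cdot\nabla)X\big)\dS
\]
is the first variation of the perimeter. Convergence of sets is understood in $L^1$,
$\|\cdot\|_q$ is the norm of $L^q$, and integrals without a domain extend over $\R^d$.
The Gauss--Green formula holds on bounded $E\in\cS$ for continuous vector fields of
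class $W^{1,1}_{\rm loc}$. The \emph{nutrient supply} is the distribution
\[
m(E,w):=\Delta w-w+\chi_E .
\]
For a classical solution, it is the measure $\partial_n\sigma\dS$ on $\Gamma$.

\subsection{Auxiliary results}

\begin{lemma}\label{LEM:FV}
Let $E_i\to E$, $\limsup P(E_i)\le P(E)+D$, and $X\in C^1_c(\R^d;\R^d)$. Then
\[
\limsup_{i\to\infty}|P'(E_i;X)-P'(E;X)|\le C(d)\|\nabla X\|_\infty D .
\]
\end{lemma}

\begin{proof}
By Reshetnyak's theorem \cite[Thm.~2.38]{AFP}, $\int_\bE\Phi(x,n)\dS$ is lower
semicontinuous along such sequences if $\Phi\ge0$ is continuous, and convex and
positively $1$-homogeneous in $n$. For $C(d)$ large, the homogeneous integrands of
$C(d)\|\nabla X\|_\infty P\pm P'(\,\cdot\,;X)$ have these properties.
\end{proof}

We next introduce approximate solutions of the nutrient problem.

\begin{definition}
A pair $(E,w)$ is \emph{admissible} if $E\in\cS$ is bounded, $w\in W^{2,q}(\R^d)$ for
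some $q>d$, $w$ has compact support, $0\le w\le1$, $m(E,w)\ge0$ a.e., and
$m(E,w)=0$ a.e.\ in $E$. Its \emph{overlap} is
$\delta=\delta(E,w):=|\{w>0\}\setminus E|$.
\end{definition}

For such a pair, $w\in C^1$, and $\{G>0\}=\{w>0\}$ contains $E$ up to a null set.
Testing $m(E,w)\ge0$ with $w$, we obtain
\begin{equation}\label{ADM}
\int G^2\dx\le|E|,\qquad \int_{\R^d\setminus E}G\dx\le\sqrt{|E|\delta},\qquad
\int_{\{w>0\}}G|\nabla N|^2\dx\le\cI(w)+|E|+\delta .
\end{equation}
For $L\ge1$ we will use the truncation
\[
\bq_L:=\min\{1,L/|\nabla w|\}\nabla w,\qquad Z_L:=\{|\nabla w|>L\},\qquad
\Theta_L:=\int_{Z_L}(1+|\Div\bq_L|)\dx .
\]
On $Z_L$, the first $d$ components of $N$ form a vector of length at least
$1/\sqrt2$ with direction $\bq_L/L$. Thus
\begin{equation}\label{TRUNC}
\Div\bq_L=\Delta w\ \text{ a.e.\ outside }Z_L,\qquad
|\Div\bq_L|\le CL|\nabla N|\ \text{ a.e.\ in }Z_L .
\end{equation}

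For $E\in\cS$, $D\ge0$ and $w\in L^\infty(\R^d)$, the \emph{relaxed dissipation} is
\begin{equation}\label{DEF:REL}
\oI(E,D,w):=\sup_{f\in C_c^\infty(\R^d)}\ \inf\ \liminf_{i\to\infty}
\Big(\cI(w_i)+\int f\,(w_i-w)\dx\Big).
\end{equation}
Here the infimum runs over all admissible pairs $(E_i,w_i)$ with
\begin{equation}\label{SEQ}
E_i\to E,\qquad\limsup P(E_i)\le P(E)+D,\qquad\delta(E_i,w_i)\to0 .
\end{equation}
This is a lower semicontinuous envelope of $\cI$ that is convex in $w$. The choices
$f=0$ and $f=\Delta\phi-\phi$ show that $\oI\ge-|E|$ and that, for all
$\phi\in C_c^\infty(\R^d)$,
\begin{equation}\label{DUAL}
\oI(E,D,w)+\langle m(E,w),\phi\rangle\ge\inf\ \liminf_{i\to\infty}
\Big(\cI(w_i)+\int m(E_i,w_i)\,\phi\dx\Big).
\end{equation}
The finiteness of $\oI$ encodes the nutrient equation \eqref{BC:1}.

\begin{lemma}\label{LEM:NUT}
Let $\oI:=\oI(E,D,w)<\infty$. Then $m=m(E,w)$ is a nonnegative measure. If $A$ is a
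Borel set such that $A\cap\bE$ has zero surface measure, then
\[
m(A)\le LD+C(d)L^{-1/2}\big(\oI+2|E|\big)\qquad\text{for all }L\ge1 .
\]
In particular, if $D=0$, then $m$ is absolutely continuous with respect to the
surface measure on $\bE$.
\end{lemma}

\begin{proof}
Inserting large multiples of a function $\phi\ge0$ in \eqref{DUAL} gives $m\ge0$.
Now let $\phi\in C_c^\infty$, $0\le\phi\le1$, and consider an admissible pair. Since
$|Z_L|\le|E|/L^2$, \eqref{ADM} and \eqref{TRUNC} imply
$\Theta_L\le CL^{-1/2}(\cI(w)+2|E|+\delta)$. From $\int\Div(\nabla w-\bq_L)\dx=0$ we get
$\int_{Z_L}m\dx\le\Theta_L$. Outside $E\cup Z_L$ we have $m\le\Div\bq_L$. Therefore,
\[
\int m\phi\dx\le\int_{\R^d\setminus E}\phi\Div\bq_L\dx+2\Theta_L
\le L\int_\bE\phi\dS+L\|\nabla\phi\|_\infty\delta+2\Theta_L .
\]
Along \eqref{SEQ}, lower semicontinuity with the weight $1-\phi$ gives
$\limsup\int_{\partial^*E_i}\phi\dS\le\int_\bE\phi\dS+D$. Hence \eqref{DUAL}, applied
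to a negative multiple of $\phi$, yields
$\langle m,\phi\rangle\le L\int_\bE\phi\dS+LD+CL^{-1/2}(\oI+2|E|)$.
The claim follows from the regularity of Radon measures.
\end{proof}

\subsection{Assumptions}

\begin{enumerate}[label=$\mathbf{A\arabic*}$,ref=$\mathbf{A\arabic*}$]
\item\label{A1} We have $d\ge2$, $\gamma>0$, $\mu>0$ and $\tilde\sigma\ge0$.
\item\label{A2} The initial set $E_0$ belongs to $\cS$, and $|E_0|>0$.
\item\label{A3} (Needed only for uniqueness.) There is a solution
$(\Omega^*,\sigma^*,v^*,p^*)$ of \eqref{BC} on $[0,T]$ with $\Omega^*(0)=E_0$ that is
smooth up to the boundary in space and time. The sets $\Omega^*(t)$ are bounded, and
$\R^d\setminus\overline{\Omega^*(t)}$ is connected.
\end{enumerate}

\subsection{Main results}

In the next definition, $D(t)$ stands for surface area that is not visible in $E(t)$,
as may happen when two sheets of the boundary collapse onto each other. We write
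$\chi(t)=\chi_{E(t)}$.

\begin{definition}[Weak solution]\label{DEF:WEAK}
A quadruplet $(E,j,w,D)$ is a global weak solution of \eqref{BC} if the following
holds with some constant $C_0$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item We have $E(t)\in\cS$, $\chi\in C([0,\infty);L^1)$, $E(0)=E_0$, and, for all $T>0$,
\[
P(E),\,M_0(E),\,D\in L^\infty(0,T),\qquad j\in L^2(0,T;L^2),\qquad
w\in L^\infty(0,T;H^1).
\]
Moreover, $D\ge0$, $j=\chi j$ and $0\le w\le\chi$.
\item With $\sigma:=1-w$ and $v:=j-\mu\nabla w-\alpha x$, the equation
$\partial_t\chi+\Div(\chi v)=\mu\chi(\sigma-\tilde\sigma)$ holds in the sense of
distributions. Equivalently, for all smooth $\zeta$ with compact support in $x$,
\begin{equation}\label{WF:1}
\ddt\int_E\zeta\dx=\int_E\big(\partial_t\zeta+j\cdot\nabla\zeta
-\alpha\Div(\zeta x)\big)\dx+\mu\langle m(E,w),\zeta\rangle .
\end{equation}
\item For almost all $t$ and all $\eta\in C^1_c(\R^d;\R^d)$ with $\Div\eta=0$,
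\begin{equation}\label{WF:2}
\Big|\int_Ev\cdot\eta\dx+\gamma P'(E;\eta)\Big|\le C_0\|\nabla\eta\|_\infty D .
\end{equation}
\item There is $K\in L^1_{\rm loc}([0,\infty))$ with $K\ge\oI(E,D,w)$ a.e.\ such that
\begin{equation}\label{WF:3}
\gamma\big[P(E)+D\big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\big(\|j\|_2^2+\gamma\mu K\big)\dt
\le\int_{t_1}^{t_2}\Big(\gamma\beta P(E)+\alpha\int x\cdot j\dx+C_0D\Big)\dt
\end{equation}
for almost all $t_1<t_2$, and also for $t_1=0$ with $D(0):=0$.
\end{enumerate}
\end{definition}

By a cutoff argument, \eqref{WF:1} extends to $\zeta=1$ and $\zeta=\psi_R$. In
\eqref{WF:2}, $v$ may be replaced by $j-\alpha x$.

\begin{theorem}[Global existence]\label{THM:EX}
Assume \ref{A1} and \ref{A2}, and let $\eps>0$. Then \eqref{BC} has a global weak
solution with $D(t)\le\eps$ for almost all $t>0$. The constant $C_0$ depends only on
$d$, $\gamma$, $\mu$ and $\tilde\sigma$.
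\end{theorem}

\begin{theorem}[Weak--strong uniqueness]\label{THM:WS}
Assume \ref{A1}--\ref{A3}. Then every weak solution satisfies $E(t)=\Omega^*(t)$ for all
$t\in[0,T]$. For almost all $t\in(0,T)$, we have $D(t)=0$, and $\sigma=\sigma^*$,
$v=v^*$ a.e.\ in $\Omega^*(t)$.
\end{theorem}

\textbf{Comment.} Together, the theorems show that the classical solution in
\ref{A3} is a weak solution and can be continued past its singularities for all times.
We do not prove that $D$ vanishes, or that the continuation is unique, after the first
singularity. Cavities are allowed in Theorem~\ref{THM:EX}. They are excluded in
\ref{A3} because the solenoidal test fields in \eqref{WF:2}, which are also those of
\cite{CL}, do not change the volume of a cavity.

\section{Existence of weak solutions}\label{SEC:EX}

\begin{proof}[Proof of Theorem \ref{THM:EX}]
We discretize in time with a small parameter $\tau>0$. In each time step, the tumor
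is moved successively by the three parts $j$, $-\mu\nabla w$ and $-\alpha x$ of the
velocity.

\textbf{Step 1: Motion by the solenoidal part.}
Let $E\in\cS$ be bounded, $|E|>0$, and let $B$ be a ball containing $E\cup B_{1/\tau}$.
With $\mathcal J:=\gamma P-\frac\alpha2M_0$ and the quadratic Wasserstein distance $W$,
we consider, for $s\in(0,\tau]$,
\[
\phi(s):=\mathcal J(E)-\min\Big\{\mathcal J(F)+\frac{W^2(\chi_F,\chi_E)}{2s}\ :\
F\subset B,\ |F|=|E|\Big\}.
\]
Minimizers exist by compactness in $BV$. As $M_0(F)\le2M_0(E)+2W^2$, we have
$0\le\phi\le\phi_0:=\gamma P(E)+\alpha M_0(E)$ if $2\alpha\tau\le1$. The function $\phi$
is convex in $1/s$ and hence locally Lipschitz. Wherever it is differentiable,
$\phi'(s)=W^2/(2s^2)$ for every minimizer.

There is a point of differentiability with
\begin{equation}\label{STEP}
\tau\exp(-1-\phi_0/\tau^2)\le s\le\tau,\qquad\phi'(s)\le\phi(s)/s+\tau .
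\end{equation}
Otherwise $(\phi/s)'>\tau/s$ a.e.\ in this interval, and integration gives
$\phi(\tau)>\phi_0$. We fix this $s$ and a minimizer $F$. Let $\Phi$ be the optimal
transport map from $F$ to $E$, and let $j:=\chi_F(x-\Phi)/s$. Then $W^2=s^2\|j\|_2^2$,
and \eqref{STEP} reads $\mathcal J(F)+s\|j\|_2^2\le\mathcal J(E)+\tau s$. By convexity,
\begin{equation}\label{JKO:1}
M_R(F)\le M_R(E)+s\int\nabla\psi_R\cdot j\dx\qquad\text{for all }R\ge0,
\end{equation}
and therefore
\begin{equation}\label{JKO:2}
\gamma P(F)+s\|j\|_2^2\le\gamma P(E)+\alpha s\int x\cdot j\dx+\tau s .
\end{equation}
Let $\Psi_r$ be the flow of a solenoidal field $\eta\in C_c^\infty(B;\R^d)$. We compare
$F$ with $\Psi_r(F)$, whose squared distance from $E$ is at most
$\int_F|\Psi_r-\Phi|^2\dx$. Differentiating at $r=0$, we get
\begin{equation}\label{JKO:3}
\int_F(j-\alpha x)\cdot\eta\dx+\gamma P'(F;\eta)=0 .
\end{equation}

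\textbf{Step 2: Motion by the nutrient gradient.}
Let $F\in\cS$ be bounded, $|F|>0$, and $h\in(0,1)$. We claim that there is an admissible
pair $(F,w)$ such that $F_+:=\{w>0\}$ satisfies
\begin{equation}\label{GROW}
\chi_{F_+}=\chi_F+h\,m(F,w),\qquad P(F_+)+h\,\cI(w)\le(1+h)P(F).
\end{equation}
For $\lambda>0$, let $\chi_\lambda$ be the mollification of $\chi_F$ at scale $\lambda$,
and let $b_\lambda(r):=r/(\lambda+|r|)$. Convex minimization provides a solution
$w_\lambda\in H^1(\R^d)$ of
\begin{equation}\label{PEN}
b_\lambda(w_\lambda)+h(w_\lambda-\Delta w_\lambda)=(1+h)\chi_\lambda .
\end{equation}
By the maximum principle, $0<w_\lambda\le1+\lambda/h$ and
$hw_\lambda\le(1+h)(1-\Delta)^{-1}\chi_\lambda$. Thus $w_\lambda$ is smooth and decays
exponentially, uniformly in $\lambda$. Integrating \eqref{PEN}, we see that
$b_\lambda(w_\lambda)$ is bounded in $L^1\cap L^\infty$. Hence $w_\lambda$ is bounded in
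$W^{1,1}$ and in $W^{2,q}$ for all $q\in(1,\infty)$.

Along a subsequence, $w_\lambda\to w$ in $C^1_{\rm loc}$ and in $L^1$, and
$b_\lambda(w_\lambda)\rightharpoonup b=\chi_F+h\,m(F,w)$. We have $0\le b\le1$, and
$b=1$ on $F_+$. Almost everywhere on $\{w=0\}$, $\Delta w$ vanishes, so that
$b=(1+h)\chi_F$, which forces $b=\chi_F=0$. Thus $b=\chi_{F_+}$ and
$m(F,w)=\chi_{F_+\setminus F}/h$. Since the limit is a characteristic function and the
integrals converge, $b_\lambda(w_\lambda)\to\chi_{F_+}$ in $L^1$.

If a ball of radius $r$ about $x_0\in F_+$ does not meet $F$, then
$w-|x-x_0|^2/(2dh)$ is subharmonic in its intersection with $F_+$. The maximum
principle gives $r^2\le2dh$. So $F_+$ is bounded, and $(F,w)$ is admissible.

We now apply $(\nabla,1)$ to \eqref{PEN}, multiply by $N_\lambda$, and integrate. Since
$N_\lambda\cdot\Delta U_\lambda=\Delta G_\lambda-G_\lambda|\nabla N_\lambda|^2$ and
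$G_\lambda\in L^1$, we obtain, with $b_\lambda$ and $b_\lambda'$ evaluated at $w_\lambda$,
\[
\int b_\lambda'\frac{|\nabla w_\lambda|^2}{G_\lambda}\dx
+\int\big(b_\lambda-(1+h)\chi_\lambda\big)\frac{w_\lambda}{G_\lambda}\dx
+h\int G_\lambda\big(|\nabla N_\lambda|^2+1\big)\dx\le(1+h)P(F).
\]
We have $|\nabla w_\lambda|^2/G_\lambda\ge|\nabla w_\lambda|-w_\lambda$, and
$w_\lambda b_\lambda'=b_\lambda(1-b_\lambda)\to0$ in $L^1$. So the lower limit of the
first integral is at least $P(F_+)$. The second integral tends to
$\int_{F_+}(1-(1+h)\chi_F)\,w/G\dx\ge-h\int_{F_+}w/G\dx$. In the third one,
$\sqrt{G_\lambda}\,\nabla N_\lambda\rightharpoonup\sqrt G\,\nabla N$ in
$L^2_{\rm loc}(F_+)$. This proves \eqref{GROW}.

\textbf{Step 3: The scheme and a priori estimates.}
Let $t^0:=0$ and $E^0:=E_0\cap B_{1/\tau}$, so that $P(E^0)\le P(E_0)$. Given $E^k$,
Step~1 provides $s_k$, $F^k$ and $j^k$. Step~2, applied to $F^k$ with $h=\mu s_k$,
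provides $w^k$ and $F^k_+$. We set
\[
E^{k+1}:=e^{-\alpha s_k}F^k_+,\qquad t^{k+1}:=t^k+s_k .
\]
Testing the first relation in \eqref{GROW} with $1$ and with $\psi_R$, and using the
second one, we find
\begin{subequations}\label{DISC}
\begin{align}
|E^{k+1}|\le|F^k_+|&\le(1+\mu s_k)|E^k|,\\
M_R(E^{k+1})\le M_R(F^k_+)&\le(1+\mu s_k)M_R(F^k)+2d\mu s_k|F^k_+\setminus B_R|,\\
P(E^{k+1})+\mu s_ke^{-(d-1)\alpha s_k}\,\cI(w^k)&\le e^{\beta s_k}P(F^k).
\end{align}
\end{subequations}
We combine these with \eqref{JKO:1} for $R=0$ and with \eqref{JKO:2}. Since
$\cI(w^k)\ge-|F^k_+|$ and
$(\alpha+2)\int x\cdot j^k\dx\le\frac12\|j^k\|_2^2+CM_0(F^k)$, the discrete Gronwall
lemma for $\gamma P+M_0$ gives
\begin{equation}\label{APRIORI}
\max_{t^k\le T}\ \max_{A\in\{E^k,F^k,F^k_+\}}\big(|A|+P(A)+M_0(A)\big)
+\sum_{t^k\le T}s_k\big(\|j^k\|_2^2+|\cI(w^k)|\big)\le C_T .
\end{equation}
The constant $C_T$ does not depend on $\tau$. In particular, \eqref{STEP} bounds $s_k$
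from below as long as $t^k\le T$, and so $t^k\to\infty$. We define
$(F_\tau,j_\tau,w_\tau):=(F^k,j^k,w^k)$ on $[t^k,t^{k+1})$. Note that
$\delta(F_\tau,w_\tau)\le C_T\tau$ on $[0,T]$.

\textbf{Step 4: Convergence to a weak solution.}
For $\zeta\in C_c^\infty(\R^d)$, Taylor's formula and \eqref{GROW} yield
\begin{equation}\label{DISC:TR}
\begin{aligned}
\int_{E^{k+1}}\zeta\dx-\int_{E^k}\zeta\dx
&=s_k\int_{F^k}\big(j^k\cdot\nabla\zeta-\alpha\Div(\zeta x)\big)\dx
+\mu s_k\langle m(F^k,w^k),\zeta\rangle\\
&\quad+O\big(s_k^2(1+\|j^k\|_2^2)\big).
\end{aligned}
\end{equation}
Also, $\int_{F^k}\zeta\dx-\int_{E^k}\zeta\dx=O(\sqrt\tau)$. Hence
$\int_{F_\tau}\zeta\dx$ changes by at most $C(|t_2-t_1|+\tau)^{1/2}$ between two times
$t_1,t_2\le T$. By \eqref{APRIORI}, the functions $\chi_{F_\tau(t)}$, $t\le T$, lie in a
compact subset of $L^1$. The Arzel\`a--Ascoli argument gives a subsequence and
$\chi\in C([0,\infty);L^1)$ with $F_\tau(t)\to E(t)$ for all $t$, and $E(0)=E_0$.

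By \eqref{ADM} and \eqref{APRIORI}, we may assume that $j_\tau\rightharpoonup j$ in
$L^2(0,T;L^2)$, that $w_\tau\to w$ weakly-$*$ in $L^\infty(0,T;H^1)$, and that
$\cI(w_\tau)\dt$ converges weakly-$*$ to a measure $\kappa$. The singular part of
$\kappa$ is nonnegative. Let $K$ be the density of its absolutely continuous part.

By \eqref{JKO:1}, \eqref{JKO:2} and \eqref{DISC}, the functions $P(F_\tau)$ and
$M_0(F_\tau)$ have bounded positive variation on $[0,T]$. By Helly's theorem, we may
assume that they converge pointwise. We write their limits as $P(E)+D_1$ and
$M_0(E)+D_2$, where $D_1,D_2\ge0$, and we set $D:=D_1+D_2$.

Property (i) is now clear. Equation \eqref{WF:1} follows from \eqref{DISC:TR}. The bound
\eqref{WF:2} follows from \eqref{JKO:3} and Lemma~\ref{LEM:FV}, first after integration
in time and for a countable family of smooth fields, and then by density. For
$f\in C_c^\infty$, Fatou's lemma gives
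\[
K(t)\ge\liminf_{\tau\to0}\Big(\cI(w_\tau(t))+\int f\,(w_\tau-w)(t)\dx\Big)
\qquad\text{for almost all }t .
\]
As $|w_\tau-w|\le1$, the null set can be chosen independently of $f$. Thus
$K\ge\oI(E,D,w)$.

It remains to prove \eqref{WF:3}, where some care is needed at infinity. For $R\ge1$,
\[
\gamma\int\nabla\psi_R\cdot j_\tau\dx+\alpha\int_{|x|>2R}x\cdot j_\tau\dx
\le\int_{|x|>R}|j_\tau|^2\dx+CM_R(F_\tau).
\]
Summing \eqref{JKO:1}, \eqref{JKO:2} and \eqref{DISC}, we therefore get
\begin{align*}
&\gamma\big[P(F_\tau)+M_R(F_\tau)\big]_{t_1}^{t_2}
+\int_{t_1+\tau}^{t_2-\tau}\Big(\int_{B_R}|j_\tau|^2\dx+\gamma\mu\,\cI(w_\tau)\Big)\dt\\
&\qquad\le\int_{t_1}^{t_2}\Big(\gamma\beta P(F_\tau)
+\alpha\int_{B_{2R}}x\cdot j_\tau\dx+CM_R(F_\tau)\Big)\dt+C_T\big(R^{-2}+\sqrt\tau\big),
\end{align*}
where $C$ depends only on the parameters. For $t_1=0$, this also holds with $E_0$ in
place of $F_\tau(0)$. Since $\psi_0-\psi_R$ grows only linearly, we have
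$M_R(F_\tau)\to M_R(E)+D_2$. Letting $\tau\to0$ and then $R\to\infty$, we obtain
\eqref{WF:3}.

\textbf{Step 5: Reduction of the defect.}
By \eqref{WF:3}, the function $P(E)+D$ is a.e.\ the sum of an absolutely continuous
function and a nonincreasing one. We take its left-continuous representative, with
value $P(E_0)$ at $0$. Then $D$ is upper semicontinuous and $D(0)=0$. If $D$ ever
reaches $\eps$, there is thus a first time $t^*>0$ with $D(t^*)\ge\eps$.

By \eqref{WF:1}, $e^{-\mu\tilde\sigma t}|E_0|\le|E(t)|\le e^{\mu t}|E_0|$. We may
therefore replace the solution after $t^*$ by one that starts from $E(t^*)$ with zero
defect. The result is again a weak solution, for which $P(E)+D$ jumps down by at least
$\eps$ at $t^*$. We repeat this procedure, and denote by $\mathfrak n(t)$ the number of
restarts before time $t$. Using \eqref{WF:3} on each piece, $K\ge-|E|$, and
\eqref{WF:1} with $\zeta=\psi_0$, we see that $y:=\gamma(P(E)+D)+M_0(E)$ satisfies
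\[
y(t)+\gamma\eps\,\mathfrak n(t)\le y(0)+C\int_0^t\big(y(s)+e^{\mu s}|E_0|\big)\,\mathrm ds .
\]
By Gronwall's lemma, the restarts do not accumulate. This completes the proof.
\end{proof}

\section{Weak--strong uniqueness}\label{SEC:WS}

\begin{proof}[Proof of Theorem \ref{THM:WS}]
All constants may depend on the classical solution, but they are uniform in
$t\in[0,T]$. Steps 2 and 3 concern a fixed time and arbitrary sets.

\textbf{Step 1: The relative energy.}
Let $\chi^*:=\chi_{\Omega^*}$, $\Gamma^*:=\partial\Omega^*$ and
$\varrho:=\min\{1,\operatorname{dist}(\cdot,\Gamma^*)\}$. We extend $w^*=1-\sigma^*$
smoothly to $\R^d\times[0,T]$ in such a way that $w^*<0$ outside $\overline{\Omega^*}$
and $w^*=-1$ far away. We define $U^*$, $G^*$, $N^*$ as in \eqref{DEF:I} and write
\[
N^*=(-\xi,\omega),\qquad\text{so that}\qquad
\nabla w^*=-G^*\xi,\quad w^*=G^*\omega,\quad|\xi|^2+\omega^2=1 .
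\]
By Hopf's lemma, $G^*\ge c>0$ and $c\varrho\le|\omega|\le C\varrho$. On $\Gamma^*$, $\xi$
is the outer normal $n^*$ and $\Div\xi=H$.

Let $\pi$ be a smooth, compactly supported extension of $p^*-\mu w^*$. Then
$\vartheta:=\gamma\Div\xi-\pi$ vanishes on $\Gamma^*$. The solenoidal part of $v^*$ is
$j^*=\alpha x-\nabla\pi$ in $\Omega^*$.

The field $j^*$ has a compactly supported solenoidal extension
$\bB\in C([0,T];C^3(\R^d))$. Indeed, a Piola transform reduces this to the fixed domain
$\Omega^*(0)$. There we extend smoothly and remove the divergence, which has zero mean,
in the connected set $\mathcal O$ between $\Omega^*(0)$ and a large sphere. This is
possible because the divergence has a bounded linear right inverse from the mean-free
functions in $W_0^{k,q}(\mathcal O)$ to $W_0^{k+1,q}(\mathcal O)$
\cite[Sect.~III.3]{Galdi}. We fix $R$ such that $\Omega^*\subset B_R$, and such that
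$\varrho=1$, $\pi=0$ and $\bB=0$ outside $B_R$.

For $E\in\cS$ we define
\[
\cE_0:=\int|\chi_E-\chi^*|\varrho\dx,\qquad
\cE_1:=\int_\bE(1-\xi\cdot n)\dS=P(E)-\int_E\Div\xi\dx,
\]
as well as $\cE:=\cE_0+\cE_1$ and $\cH:=\|\chi_E-\chi^*\|^2_{H^{-1}(\R^d)}$. With
$\nu:=n-\xi$, we have on $\bE$
\begin{equation}\label{TILT}
2(1-\xi\cdot n)=|\nu|^2+\omega^2,\qquad|\nu\cdot\xi|\le|\nu|^2+\omega^2 .
\end{equation}
Finally, we set $\cT(X):=\gamma P'(E;X)-\int_\bE\pi X\cdot n\dS$ for $X\in C^2$ with
bounded gradient. The field
$X\Div\xi+(\xi\cdot\nabla)X-\xi\Div X-(X\cdot\nabla)\xi$ is solenoidal and thus has no
flux through $\bE$. Consequently,
\begin{equation}\label{TX}
\cT(X)=\int_\bE\big(\vartheta X\cdot n-\gamma\,\xi\cdot(\nu\cdot\nabla)X
-\gamma\,n\cdot(X\cdot\nabla)\xi\big)\dS+O\big(\|\nabla X\|_\infty\cE_1\big).
\end{equation}

\textbf{Step 2: An interpolation inequality.}
We claim that for all $\eps>0$ and $E\in\cS$,
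\begin{equation}\label{INTERP}
\cE_0\le\eps\,\cE_1+C_\eps\cH .
\end{equation}
By approximation, we may assume that $E$ is smooth. Let $f:=\chi_E-\chi^*$, and let
$\ell,\lambda>0$ be small. A subscript $\lambda$ denotes mollification.

Take a smooth cutoff $\zeta$ with $\zeta=0$ on $\{\varrho\le\ell/2\}$ and $\zeta=1$ on
$\{\varrho\ge\ell\}$. The total variation of $g:=\zeta f$ is at most $C_\ell\cE$. Hence
\[
\int_{\{\varrho\ge\ell\}}|f|\dx\le\int g^2\dx\le\|g-g_\lambda\|_1+\int gg_\lambda\dx
\le C_\ell\lambda\cE+C_{\ell,\lambda}\cH .
\]
In the tube $\{y+sn^*(y):y\in\Gamma^*,\ |s|<2\ell\}$, we introduce the height
\[
\mathfrak h(y):=\int f(y+sn^*(y))\,\kappa(s)\,\mathrm ds,
\]
where $\kappa\in C_c^\infty(-2\ell,2\ell)$, $0\le\kappa\le1$, and $\kappa=1$ on
$[-\ell,\ell]$. By duality, $\|\mathfrak h\|^2_{H^{-1}(\Gamma^*)}\le C_\ell\cH$. By
\eqref{TILT}, the integral of $|n-n^*|^2$ over the part of $\partial E$ in the tube is at
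most $C\cE_1$.

Call $y$ \emph{bad} if its fiber contains a point of $\partial E$ with
$n\cdot n^*\le\frac12$. These points of $\partial E$, and hence the bad $y$, have measure
at most $C\cE_1$. Along almost every fiber, entries into $E$ and exits from $E$
alternate. By the area formula, the whole part of $\partial E$ in bad fibers therefore
has area at most $C\cE_1$. Each of the other fibers meets $\partial E$ at most once, in an
exit, so that $\int_{-\ell}^\ell|f||s|\,\mathrm ds\le\mathfrak h^2/2$ on it. Thus
\[
\int_{\{\varrho<\ell\}}|f|\varrho\dx\le C\|\mathfrak h\|_2^2+C\ell^2\cE_1 .
\]
For the same reason, the derivative of $\mathfrak h$ is the sum of a function with
$L^2$ norm at most $C\sqrt{\cE_1}$ and a measure of mass at most $C\cE_1$. We localize
to charts and write
$\mathfrak h^2=\mathfrak h\mathfrak h_\lambda+\mathfrak h(\mathfrak h-\mathfrak h_\lambda)$.
As $\mathfrak h$ is bounded, this gives
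$\|\mathfrak h\|_2^2\le C\lambda(\cE_1+\|\mathfrak h\|_2^2)+C_{\ell,\lambda}\cH$. Choosing
first $\ell$ and then $\lambda$ small, we arrive at \eqref{INTERP}.

\textbf{Step 3: Stability of the nutrient.}
This is the main step. Let $(E,w)$ be an admissible pair with $|E|\le A$ and
$\delta\le1$, and let $m=m(E,w)$. We show that
\begin{equation}\label{KEY}
\gamma P(E)-\gamma\,\cI(w)-\int m\pi\dx\le\cT(-\nabla w^*)+C\big(\cE+\sqrt\delta\big),
\end{equation}
where $C$ depends on the pair only through $A$. We may assume that $\cI(w)<\infty$. Set
\[
z:=w-w^*,\qquad a:=U-U^*=(\nabla z,z),\qquad Y:=N-N^*,\qquad r^*:=w^*-1-\Delta w^* .
\]
Then $\Delta z=z+r^*$ a.e.\ in $E$. Since $r^*=0$ in $\Omega^*$, we have
$\int_E(|r^*|+|\nabla r^*|)\dx\le C\cE_0$. We further define
\[
\cX:=\int_E|a|^2\dx,\qquad
\cK:=\int_EG|\nabla Y|^2\dx+\int_{\{w>0\}\setminus E}G|\nabla N|^2\dx,\qquad
c_0:=\tfrac14\inf G^* .
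\]

\emph{Step 3.1: Second derivatives and traces.}
Let $N':=\nabla w/G$. By the symmetry of $\nabla^2w$,
\[
\nabla G=(\Delta w+w)N'+G\big((N'\cdot\nabla)N'-N'\Div N'\big).
\]
So $\nabla U=\nabla(GN)$ is an affine function of $(\nabla N,\Delta w)$ whose coefficients
are smooth in $U\neq0$. The same formula holds for $w^*$. Subtracting, we find
$|\nabla a|\le C(|\nabla Y|+|a|+|r^*|)$ on $E\cap\{|a|\le2c_0\}$, where also
$G\ge2c_0$. Hence, for every $\eps>0$,
\begin{equation}\label{SECOND}
\int_{E\cap\{|a|\le2c_0\}}|a||\nabla a|\dx\le\eps\cK+C_\eps(\cX+\cE).
\end{equation}
For a continuous Sobolev function $\phi$ with $0\le\phi\le1$, the Gauss--Green formula
gives $\int_\bE\phi\dS\le\cE_1+\int_E\Div(\phi\xi)\dx$. We apply this to
$\phi=\min\{|a|,c_0\}^2$ and to $\phi=w$. In the second case, we use
$\int\Div(w\xi)\dx=0$ and \eqref{ADM}. Since $z^2\le2w+C\omega^2$, we obtain
\begin{equation}\label{TRACE}
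\int_\bE\min\{|a|,c_0\}^2\dS\le\eps\cK+C_\eps(\cX+\cE),\qquad
\int_\bE z^2\dS\le C\big(\cE+\sqrt\delta\big).
\end{equation}

\emph{Step 3.2: An estimate for $\cX$.}
Let $L\ge2\|G^*\|_\infty$. On $E\cap Z_L$, we have $|a|\ge L/2$ and
$|\nabla z|\le2|\nabla w|$. In particular, $|Z_L|\le4\cX/L^2+\delta$, and \eqref{TRUNC}
implies
\[
\Theta_L\le CL|Z_L|+C\sqrt{L|Z_L|\cK}\le CL^{-1/2}(\cK+\cX)+C_L\delta .
\]
Since $\Delta w\ge-1$ and $0\le w\le1$,
\[
\int|\nabla w|\,|\nabla w-\bq_L|\dx=\int\nabla w\cdot(\nabla w-\bq_L)\dx
=-\int_{Z_L}w\,(\Delta w-\Div\bq_L)\dx\le\Theta_L .
\]
We split $\nabla z=(\bq_L-\nabla w^*)+(\nabla w-\bq_L)$ and integrate by parts in the
first term:
\begin{align*}
\cX&\le\int_\bE z\,(\bq_L-\nabla w^*)\cdot n\dS
+\int_Ez\big(z-\Div(\bq_L-\nabla w^*)\big)\dx+2\Theta_L\\
&\le C_L\int_\bE|z|\min\{|a|,c_0\}\dS+C\cE_0+C\Theta_L .
\end{align*}
By Young's inequality and \eqref{TRACE} with $\eps=1$, the right-hand side is at most
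$CL^{-1/2}(\cK+\cX)+C_L(\cE+\sqrt\delta)$, with $C$ independent of $L$. Taking $L$ large,
we conclude that
\begin{equation}\label{NEGL}
\cX\le\eps\cK+C_\eps\big(\cE+\sqrt\delta\big)\qquad\text{for every }\eps>0 .
\end{equation}

We call a quantity \emph{negligible} if its modulus satisfies the bound \eqref{NEGL} for
every $\eps>0$, and we write $\approx$ for equality up to such quantities. So far, we know
that $\cX$ and the integrals in \eqref{SECOND} and \eqref{TRACE} are negligible. The
same is then true of
\[
\int_{E\cap\{|a|>c_0\}}\big(1+G+G|\nabla Y|\big)\dx,\qquad\int_{\R^d\setminus E}G\dx,\qquad
\int_\bE\big(|\nu|^2+\varrho^2\big)\dS .
\]
Let $\zeta$ be a smooth cutoff with $\zeta=1$ on $[0,c_0]$ and $\zeta=0$ on
$[2c_0,\infty)$, and set
\[
\ba:=\zeta(|a|)\nabla z,\qquad\bb:=\nabla w^*+\ba .
\]
The functions $\ba-\nabla z=\bb-\nabla w$, $\Div\ba-z$ and $\nabla\bb-(\nabla\bb)^\top$
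have negligible norms in $L^1(E)$.

\emph{Step 3.3: The nutrient supply.}
Let $\theta\in\{\omega,\vartheta\}$, so that $|\theta|\le C\varrho$. By the definition of
$m$ and the Gauss--Green formula,
\begin{equation}\label{SUPPLY}
\int m\theta\dx+\int_\bE\theta\,\nabla w^*\cdot n\dS
\approx-\int_E(z\theta+\nabla z\cdot\nabla\theta)\dx
\approx-\int_\bE\theta\,\ba\cdot n\dS\approx0 .
\end{equation}

\emph{Step 3.4: Linearization of the dissipation.}
Expanding the square in \eqref{DEF:I}, we get $\cI(w)\approx\cK+\int_E\Lambda\dx$. Here
$\Lambda$ and its linearization $\Lambda_0$ are given by
\begin{align*}
\Lambda&:=2G\,\nabla Y:\nabla N^*+G|\nabla N^*|^2+G-w/G,\\
\Lambda_0&:=\Delta N^*\cdot U+2\nabla N^*:\nabla U+N^*\cdot U-\omega .
\end{align*}
We have $G\partial_kN=\partial_kU-N\partial_kG$, $N^*\cdot\partial_kN^*=0$ and
$Y\cdot N^*=-\frac12|Y|^2$. This leads to
\[
\Lambda-\Lambda_0=\tfrac12G|Y|^2-Y\cdot\big(2(\nabla G\cdot\nabla)N^*+G\Delta N^*+\mathbf e\big).
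\]
On the other hand, the equation $\Delta U^*=U^*-\mathbf e-(\nabla r^*,r^*)$ means that
\[
2(\nabla G^*\cdot\nabla)N^*+G^*\Delta N^*+\mathbf e=(G^*-\Delta G^*)N^*-(\nabla r^*,r^*).
\]
Therefore, $|\Lambda-\Lambda_0|\le C(|a|^2+|a||\nabla a|+|r^*|+|\nabla r^*|)$ on
$E\cap\{|a|\le c_0\}$. On this set, $\nabla w=\bb$. Writing $\Lambda_0$ in components, we
obtain
\[
\cI(w)\approx\cK-\int_E\big(\Delta\xi\cdot\bb+2\nabla\xi:\nabla\bb\big)\dx
+\int_E\big(w\Delta\omega+2\nabla\omega\cdot\nabla w+\omega(w-1)-\xi\cdot\nabla w\big)\dx,
\]
because $E\cap\{|a|>c_0\}$ contributes negligibly to these integrals and to
$\int_E\Lambda\dx$. In the last integral, we extend the terms containing $w$ to $\R^d$ and
integrate by parts. It then becomes $\int(w\Div\xi-m\omega)\dx$. We add the identity
\[
\int m\Div\xi\dx=P(E)-\cE_1-\int\big(w\Div\xi+\nabla w\cdot\nabla\Div\xi\big)\dx .
\]
With $\mathsf S:=\nabla\xi+(\nabla\xi)^\top$, the remaining bulk terms combine to
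$\Div(\mathsf S\bb)$. We arrive at
\begin{equation}\label{LIN}
P(E)-\cI(w)-\int m\Div\xi\dx+\cK\approx\int m\omega\dx+\int_\bE n\cdot\mathsf S\bb\dS .
\end{equation}

\emph{Step 3.5: The boundary terms.}
Let $\bk:=\mathsf S\xi=(\xi\cdot\nabla)\xi-\omega\nabla\omega$. Since
$\xi\cdot\nabla\omega=-1+O(\varrho)$, we have
\[
\bk\cdot\xi=2\,\xi\cdot(\xi\cdot\nabla)\xi=2\omega+O(\varrho^2).
\]
The matrix $\mathsf A:=\xi\otimes\bk-\bk\otimes\xi$ is antisymmetric. Hence
$\Div(\mathsf A\nabla w)$ contains no second derivatives of $w$, and
$\int_\bE n\cdot\mathsf A\bb\dS\approx\int\Div(\mathsf A\nabla w)\dx=0$. Both
$n\cdot\mathsf S\ba$ and $n\cdot\mathsf A\ba$ are equal to
$\bk\cdot\ba+O((|\nu|+\varrho)|\ba|)$. The unknown trace of $\ba$ thus cancels, and
\[
\int_\bE n\cdot\mathsf S\bb\dS\approx\int_\bE n\cdot(\mathsf S-\mathsf A)\nabla w^*\dS
\approx\int_\bE G^*(\bk\cdot\xi-2\bk\cdot n)\dS
\approx-2\int_\bE G^*(\omega+\bk\cdot\nu)\dS .
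\]
By \eqref{SUPPLY}, $\int m\omega\dx\approx\int_\bE G^*\omega\dS$. So the right-hand side
of \eqref{LIN} is $\approx-\int_\bE G^*(\omega+2\bk\cdot\nu)\dS$.

We compare this with \eqref{TX} for $X=-\nabla w^*=G^*\xi$. As $\nabla X$ is symmetric,
we have, up to errors $O(|\nu|^2+\varrho^2)$,
\[
\xi\cdot(\nu\cdot\nabla)X=\nu\cdot(\xi\cdot\nabla)X=G^*\bk\cdot\nu,\qquad
n\cdot(X\cdot\nabla)\xi=G^*(\bk\cdot\nu+\omega).
\]
We multiply \eqref{LIN} by $\gamma$ and add \eqref{SUPPLY} with $\theta=\vartheta$. This
yields
\[
\gamma P(E)-\gamma\,\cI(w)-\int m\pi\dx+\gamma\cK\approx\cT(-\nabla w^*).
\]
The choice $\eps=\gamma$ proves \eqref{KEY}.

\textbf{Step 4: The Gronwall argument.}
Now let $(E,j,w,D)$ be a weak solution. We apply \eqref{KEY} along the sequences
\eqref{SEQ}, and use Lemma~\ref{LEM:FV} and \eqref{DUAL} with $\phi=\pi/\gamma$. For
almost all $t$, this gives
\begin{equation}\label{KEY:LIM}
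\gamma P(E)-\gamma K-\langle m(E,w),\pi\rangle\le\cT(-\nabla w^*)+C(\cE+D).
\end{equation}
We set $\mathcal Q:=\int_E|j-\bB|^2\dx$ and
\[
\mathcal F:=\gamma(\cE_1+D)+\int(\chi-\chi^*)\vartheta\dx
=\gamma\big(P(E)+D\big)-\int_E\pi\dx-\int_{\Omega^*}\vartheta\dx .
\]
The differential inequalities below are understood after integration from $0$ to almost
every $t$.

\emph{Step 4.1: Evolution of $\mathcal F$.}
Let $\tilde\bB:=\alpha x-\nabla\pi$. From \eqref{WF:3}, \eqref{WF:1} with $\zeta=\pi$, and
\eqref{KEY:LIM}, we infer
\[
\ddt\mathcal F\le-\int_Ej\cdot(j-\tilde\bB)\dx+\cT(-\mu\nabla w^*-\alpha x)
-\int_E\partial_t\pi\dx-\ddt\int_{\Omega^*}\vartheta\dx+C(\cE+D).
\]
By \eqref{WF:2} with $\eta=\bB$, we have
$\cT(\bB)=-\int_E\bB\cdot(j-\tilde\bB)\dx+O(D)$. Since $\bB=\tilde\bB$ in $\Omega^*$, the
first term on the right-hand side is at most
\[
\cT(\bB)-\tfrac12\mathcal Q+\tfrac12\int_E|\bB-\tilde\bB|^2\dx+CD
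\le\cT(\bB)-\tfrac12\mathcal Q+C\big(\cE_0+M_R(E)+D\big).
\]
The field $X:=\bB-\mu\nabla w^*-\alpha x$ equals $v^*$ on $\overline{\Omega^*}$. Let a
dot denote $\partial_t+X\cdot\nabla$. By \eqref{TX} and the transport theorem,
\begin{align*}
\cT(X)-\int_E\partial_t\pi\dx-\ddt\int_{\Omega^*}\vartheta\dx
&=\int(\chi-\chi^*)\big(\dot\vartheta+\vartheta\Div X\big)\dx\\
&\quad-\gamma\int_\bE\Big(\nu\cdot\big(\dot\xi+(\nabla X)^\top\xi\big)
+\xi\cdot\dot\xi\Big)\dS+O(\cE_1).
\end{align*}
As $X$ transports $\Gamma^*$, the functions $\dot\vartheta$, $\dot\omega$ and $\dot w^*$
vanish there. So the first integral is $O(\cE_0)$, and
$\xi\cdot\dot\xi=-\omega\dot\omega=O(\varrho^2)$. Moreover, $\nabla\dot w^*$ is normal to
$\Gamma^*$, and hence so is $\dot\xi+(\nabla X)^\top\xi$. By \eqref{TILT}, the second
integral is $O(\cE_1)$. Altogether,
\begin{equation}\label{GR:1}
\ddt\mathcal F+\tfrac12\mathcal Q\le C\big(\cE+D+M_R(E)\big).
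\end{equation}

\emph{Step 4.2: The terms of lower order.}
Since $\bB=0$ and $\varrho=1$ outside $B_R$, \eqref{WF:1} with $\zeta=\psi_R$ gives
\begin{equation}\label{GR:2}
\ddt M_R(E)\le\tfrac14\mathcal Q+C\big(M_R(E)+\cE_0\big).
\end{equation}
The classical solution satisfies \eqref{WF:1} with $\chi^*\bB$ and the positive part
$w^*_+$ in place of $j$ and $w$. Hence $f:=\chi-\chi^*$ solves
\begin{equation}\label{DIFF}
\partial_tf+(\bB-\alpha x)\cdot\nabla f=-\Div(j-\chi\bB)-\mu(1-\Delta)(w-w^*_+)+\mu f .
\end{equation}
As $|x|f\in L^\infty(0,T;L^2)$, all terms belong to $L^2(0,T;H^{-1})$, and we may test
with $(1-\Delta)^{-1}f$. After integration by parts, the transport term is bounded by
$C\cH$, because $\bB-\alpha x$ has a bounded gradient. Furthermore, $f\,(w-w_+^*)\ge0$
pointwise. We conclude that
\begin{equation}\label{GR:3}
\ddt\cH\le C\cH+2\sqrt{\mathcal Q\cH}.
\end{equation}

\emph{Step 4.3: Conclusion.}
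We have $\mathcal F\ge\gamma(\cE_1+D)-C\cE_0$. By \eqref{INTERP}, there are constants
$C_1,c>0$ such that
\[
\mathcal R:=\mathcal F+M_R(E)+C_1\cH\ge c\big(\cE+D+M_R(E)+\cH\big).
\]
As $\mathcal R(0)=0$, the estimates \eqref{GR:1}, \eqref{GR:2} and \eqref{GR:3} yield
\[
\mathcal R(t)+\frac18\int_0^t\mathcal Q\,\mathrm ds\le C\int_0^t\mathcal R\,\mathrm ds
\qquad\text{for almost all }t\in(0,T).
\]
By Gronwall's lemma, $\mathcal R=\mathcal Q=0$ almost everywhere. Thus $D=0$,
$j=\chi^*j^*$ and, by continuity, $E(t)=\Omega^*(t)$ for all $t\in[0,T]$. Finally,
\eqref{DIFF} shows that $w=w^*_+$. Hence $\sigma=\sigma^*$ and $v=v^*$ in $\Omega^*$.
\end{proof}

\end{document}
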